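\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\lcm}{lcm}

\title{Finite Memory with a Known Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer must choose between two hypotheses after $N$ independent signals. Her memory has $m$ states and is updated by the same rule in every period. Hellman and Cover solved the long-run version of this problem in 1970, but the finite-sample version has remained unsolved. For signals with bounded likelihood ratios, we show that the negative logarithm of the optimal error probability is
\[
\min\{N,\ \sqrt{mN},\ m^{3/2},\ m+m^2/\ln N\}
\]
for all $m$ and $N$, up to a fixed power of $\ln m$. The error can therefore be superexponentially small in the size of memory: about $(\ln(1/\delta))^{2/3}$ states are necessary and sufficient for error $\delta$, compared with order $\ln(1/\delta)$ in the long run. More data can make the optimal error far larger. Near-optimal rules store evidence in their timing, by running through cycles whose length depends on the current opinion.
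\end{abstract}

\section{Introduction}

A decision maker who cannot retain everything she observes must summarize as she goes. The standard model of this constraint gives her $m$ memory states and a fixed rule for moving among them. \citet{hc70} found the best long-run performance of such a rule in a test between two hypotheses. If no single signal is arbitrarily strong, the least attainable error probability falls exponentially in $m$, at a rate set by the strongest signals.

Many decisions, however, are due at a known date. The corresponding \emph{finite sample problem} asks for the least error after exactly $N$ signals. It was taken up by \citet{fh72}, and \citet{cfh76} showed that a rule designed for a known $N$ can beat the long-run optimum. How much it can gain has remained unknown, even in order of magnitude. The difficulty is that the designer knows the deadline but the memory has no clock, so any timekeeping must come out of the same $m$ states that hold the evidence.

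We show that the gain is large, because timekeeping can itself hold evidence. Our rule keeps a provisional opinion and works in laps. In each lap it ignores contrary evidence unless that evidence is overwhelming. A lap lasts $a_0$ periods under one opinion and $a_1$ under the other. The position within the lap at the deadline then reflects how many laps were spent in each opinion, although the rule never counted them. A wrong decision requires many wrong laps, each of which is very unlikely.

Proposition \ref{prop:main} determines the logarithm of the optimal error for every $m$ and $N$, up to a power of $\ln m$. Accuracy improves until $N$ is about $m^2$, where the error is roughly $\exp(-m^{3/2})$. It stays at that level until $N$ is about $e^{\sqrt m}$, and then deteriorates until the error is roughly exponential in $m$ (Corollary \ref{cor:hurt}). Even as $N\to\infty$, the exponent is at least about $m/e$, however weak the signals are (Proposition \ref{prop:limit}). A well-chosen deadline reduces the memory needed for error $\delta$ from order $\ln(1/\delta)$ to about $(\ln(1/\delta))^{2/3}$ (Corollary \ref{cor:memory}). Rules that move only between adjacent states, which suffice in the long run, are far from optimal (Corollary \ref{cor:adjacent}).

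Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:results} contains the main result. Sections \ref{sec:large} and \ref{sec:design} consider very large samples and the design of memory, and Section \ref{sec:conclusion} lists what is left open. The longer proofs are in Appendix \ref{app:proofs}.

\section{Literature review}\label{sec:lit}

Let $\gamma$ be the ratio of the largest to the smallest likelihood ratio of a signal. \citet{hc70} prove that, with equal priors, the infimum of the long-run error over $m$-state rules is $1/(1+\gamma^{(m-1)/2})$. It is approached by randomized rules that move between adjacent states. Error exponential in $m$ is also the benchmark for deterministic rules \citep{bos20} and for adversarially chosen signal distributions \citep{mp26}. \citet{wilson14} studies a decision made at a geometrically distributed date, and shows that optimal rules display confirmation bias.

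The work closest to ours is on a fixed date. \citet{fh72} study Bernoulli signals numerically, and \citet{sam74} obtains structural results in a special case. \citet{cfh76} prove that optimal rules exist, partly describe the time-invariant ones, and show that knowing $N$ helps. The survey of \citet{bos24} notes that rules can be tailored to a sample size, and excludes this by taking the worst risk over all later dates. We keep the original formulation. We know of no earlier time-invariant rule with error superexponentially small in $m$ under bounded likelihood ratios, and of no earlier determination of the optimal order.

A separate literature lets the rule vary with time, which amounts to a free clock. A few states then suffice for vanishing error \citep{cover69,kop75}. \citet{ttw08} show that with one bit of memory and bounded divergences, the error is still at least of order $\exp(-cN^d)$ for every $d>1/2$. Our Lemma \ref{lem:overlap} is a bound of this kind, refined to count only the states that are likely to be occupied. Our main concern is what happens without a clock.

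Several of our tools are classical. Changing an opinion only after an unbroken run of contrary evidence goes back to \citet{robbins56} and \citet{cover69}. \citet{lr86} apply the Markov chain tree theorem to finite-memory estimation, and we use the related matrix-tree theorem. We also use loop erasure \citep[see][]{ll10}, the density theorem of \citet{mann42}, and a bound of \citet{nair82} on least common multiples.

\section{Model}\label{sec:model}

A hypothesis $\theta\in\{0,1\}$ is drawn with equal probabilities. Given $\theta$, the signals $X_1,X_2,\dots$ are independent with law $\mu_\theta$. We assume that $\mu_0\ne\mu_1$ and that $1/L\le d\mu_1/d\mu_0\le L$ for some finite $L$.

A \emph{machine} consists of a set $V$ of $m$ states, an initial state $s$, a transition rule, and a decision rule. The transition rule maps the current state and signal to a distribution over next states. It does not depend on the period. Events occur in this order.
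\begin{enumerate}
\item The designer, knowing $\mu_0$, $\mu_1$, $m\ge2$ and $N\ge2$, chooses a machine.
\item Nature draws $\theta$.
\item In each of $N$ periods, the machine reads one signal and updates its state.
\item The decision rule maps the final state to a guess of $\theta$.\footnote{Randomizing the initial state or the decision cannot help, since the error is linear in each.}
\end{enumerate}
Let $\varepsilon(m,N)$ be the infimum of the error probability over all machines, and define
\[
E(m,N)=-\ln\varepsilon(m,N)\ \ge\ \ln2.
\]
The letters $c$ and $C$ denote positive constants that depend only on $(\mu_0,\mu_1)$ and may change from line to line. The threshold implicit in ``large $m$'' also depends only on $(\mu_0,\mu_1)$.

Under hypothesis $\theta$ the state is a Markov chain with some transition matrix $P_\theta$. The bound on likelihood ratios gives
\begin{equation}\label{eq:compare}
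P_0(i,j)/L\ \le\ P_1(i,j)\ \le\ L\,P_0(i,j)\qquad\text{for all }i,j\in V.
\end{equation}
The guess made in a state $i$ is wrong under one of the hypotheses. Hence, for every $i$,
\begin{equation}\label{eq:error}
\Pr(\text{error})\ \ge\ \tfrac12\min_\theta P_\theta^N(s,i).
\end{equation}

Our constructions use only one bit of each signal. Fix an event with probabilities $q_0<q_1$ under the two hypotheses, and let $Z_t$ indicate that $X_t$ falls in it. Put
\[
\kappa=\frac{(q_1-q_0)^2}{2},\qquad Q_m=\Big\lfloor\frac{\kappa m}{32\ln m}\Big\rfloor .
\]
A block of $b$ signals \emph{votes} for hypothesis 1 if its bits sum to at least $b(q_0+q_1)/2$, and for hypothesis 0 otherwise. By Hoeffding's inequality, the vote is wrong with probability at most $e^{-\kappa b}$.

\section{Main results}\label{sec:results}

We begin with the machine described in the introduction. Laps of length $a_0$ and laps of length $a_1$ come back into step at every multiple of $\lcm(a_0,a_1)$. What matters is the time that has passed since then.

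\begin{lemma}\label{lem:laps}
Let $m$ be large, and let $Q,a_0,a_1$ be integers with $\sqrt m\le Q\le Q_m$ and $a_0,a_1\in[Q/2,Q]$. Suppose that $\ln N\le\kappa Q/8$ and that $R=N\bmod\lcm(a_0,a_1)$ is at least $8Q$. Then some deterministic $m$-state machine has error at most
\[
\exp\Big(-c\,\frac RQ\,\min\Big\{\sqrt m,\frac m{\ln N}\Big\}\Big).
\]
\end{lemma}

The factor $R/Q$ is the order of the number of wrong laps needed to mislead the machine. The minimum is the exponent for each one. It falls when $N$ is very large, because the machine must then be so reluctant to leave a correct opinion that it is slow to leave an incorrect one.

To use Lemma \ref{lem:laps} we need lap lengths that leave a large remainder. No choice works if $N$ is a multiple of $\lcm(1,\dots,Q)$. The next lemma shows that this difficulty arises only for exponentially large $N$.

\begin{lemma}\label{lem:arith}
Let $Q$ be a large integer and $Q^2/2\le N<2^Q$. There are integers $a_0,a_1\in[Q/2,Q]$ with $N\bmod\lcm(a_0,a_1)\ge cQ^2/(\ln Q)^6$.
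\end{lemma}

We turn to limits that apply to every machine. The first concerns how quickly the two chains can separate from a common state.

\begin{lemma}\label{lem:overlap}
Fix a machine, a state $j$, an integer $T\ge0$ and a number $\tau>0$. Put
\[
\alpha=\frac{e^{-\tau}}2,\qquad W=\sum_{t=0}^{T-1}\sum_{i\in V}\min\Big\{1,\frac{P_0^t(j,i)}\alpha\Big\}.
\]
Some state $i$ satisfies $P_0^T(j,i)\ge\alpha/m$ and $P_1^T(j,i)\ge e^{-L^2W/\tau}/(2m)$. In particular, some state $i$ satisfies
\begin{equation}\label{eq:sqrt}
\min_\theta P_\theta^T(j,i)\ \ge\ e^{-L^2\sqrt{mT}}/(2m).
\end{equation}
\end{lemma}

On its own this says little when $T$ is huge. The next lemma shows that the two chains of any machine, like those of the lap machine, come back into step at regular intervals.

\begin{lemma}\label{lem:sync}
Fix a machine and $N\ge320m^2$. There are a state $j$, an integer $r$, and positive integers $a_0,a_1<4m$ such that, for $\theta=0,1$,
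\[
P_\theta^n(s,j)\ge e^{-Cm\ln m}\qquad\text{whenever } N/2\le n\le N\text{ and } n\equiv r\pmod{a_\theta}.
\]
\end{lemma}

Both congruences hold at some date within $16m^2$ periods of the deadline. Everything before that date contributes at most $Cm\ln m$ to the exponent, and Lemma \ref{lem:overlap} controls the rest. Together, the four lemmas lead to the main result.

\begin{prop}\label{prop:main}
Define
\[
\Phi(m,N)=\min\Big\{N,\ \sqrt{mN},\ m^{3/2},\ m\ln m+\frac{m^2}{\ln N}\Big\}.
\]
\begin{enumerate}
\item For all $m,N\ge2$,
\[
\frac{c\,\Phi(m,N)}{(\ln m)^7}\ \le\ E(m,N)\ \le\ C\,\Phi(m,N).
\]
\item If $m$ is large and $N\le(Q_m-1)^2$, then $E(m,N)\ge c\,\Phi(m,N)$. When also $N\ge m$, a deterministic machine attains this bound.
\end{enumerate}
\end{prop}

Table \ref{tab:regimes} displays the five regimes. For $N$ up to order $(m/\ln m)^2$, the two bounds agree within a constant factor.

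\begin{table}[h]
\centering
\caption{The optimal exponent, up to powers of $\ln m$}\label{tab:regimes}
\medskip
\begin{tabular}{ll}
\hline
Sample size & $E(m,N)$\\
\hline
$N\le m$ & $N$\\
$m\le N\le m^2$ & $\sqrt{mN}$\\
$m^2\le N\le e^{\sqrt m}$ & $m^{3/2}$\\
$e^{\sqrt m}\le N\le e^m$ & $m^2/\ln N$\\
$N\ge e^m$ & $m$\\
\hline
\end{tabular}
\end{table}

\section{Very large samples}\label{sec:large}

An observer with a clock can skip unwanted signals, so extra data never hurt her. Our machine cannot count the signals it would like to skip.

\begin{corollary}\label{cor:hurt}
For large $m$, some $N\le m^2$ has $\varepsilon(m,N)\le\exp(-cm^{3/2}/\ln m)$, whereas every $N\ge e^m$ has $\varepsilon(m,N)\ge\exp(-Cm\ln m)$.
\end{corollary}

\begin{proof}
Apply part 2 of Proposition \ref{prop:main} at $N=(Q_m-1)^2$, and part 1 for $N\ge e^m$.
\end{proof}

One might expect the Hellman--Cover exponent, $\frac12\ln\gamma$ per state, to reappear as the deadline recedes. That exponent vanishes as signals become uninformative. The finite-sample exponent does not.

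\begin{prop}\label{prop:limit}
For every $m$, \ $\liminf_{N\to\infty}E(m,N)\ge m/e-Cm^{2/3}\ln m$.
\end{prop}

Here almost all states form one cycle. The remaining few occasionally delay the cycle by a period, and do so far more often under one hypothesis than under the other. The final position reveals the number of delays modulo the length of the cycle. Signal quality affects only the lower-order term.

\section{Results for the design of memory}\label{sec:design}

Suppose the designer may choose the sample size as well as the machine. Let $m^\star(\delta)$ be the least $m$ such that $\varepsilon(m,N)\le\delta$ for some $N$.

\begin{corollary}\label{cor:memory}
For small $\delta$,
\[
c\Big(\ln\frac1\delta\Big)^{2/3}\ \le\ m^\star(\delta)\ \le\ C\Big(\ln\frac1\delta\cdot\ln\ln\frac1\delta\Big)^{2/3}.
\]
The upper bound is attained by a deterministic machine.
\end{corollary}

\begin{proof}
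By Proposition \ref{prop:main}, $cm^{3/2}/\ln m\le\sup_NE(m,N)\le Cm^{3/2}$, and for large $m$ the lower bound needs no randomization. Solving for $m$ gives the result.
\end{proof}

This saving requires a different architecture from the long-run solution. Call a machine \emph{linear} if its states can be numbered so that each transition changes the number by at most one. The Hellman--Cover machines are linear.

\begin{corollary}\label{cor:adjacent}
For every $N$, every linear $m$-state machine has error at least $\exp(-Cm\ln m)$.
\end{corollary}

The reason is that a linear machine has no long cycles. The periods $a_0$ and $a_1$ in Lemma \ref{lem:sync} are then at most two, and the chains come back into step just before the deadline.

\section{Conclusion}\label{sec:conclusion}

A known deadline changes the order of magnitude of what a finite memory can achieve. The best error is about $\exp(-m^{3/2})$, it is first reached near $N=m^2$, and it is lost again when the sample becomes exponentially large.

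Our answer is complete only up to logarithmic factors. Six of the seven logarithms in Proposition \ref{prop:main} come from Lemma \ref{lem:arith}, and we have no reason to think they are needed. As $N\to\infty$, we locate the exponent between order $m$ and order $m\ln m$, without finding its constant. We also do not treat unbounded likelihood ratios, for which the long-run error can already be made arbitrarily small.

Finally, the decision rules of our cyclic machines use the exact value of $N$. It would be useful to know how much of the gain survives when the deadline is known only approximately.

\section*{Appendix}
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{section}{0}

\section{Proofs and auxiliary results}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:laps} (in Section \ref{sec:results})]
Set
\[
\xi=\min\Big\{\frac1{\sqrt m},\frac\kappa{8\ln N}\Big\},\quad
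b=\Big\lfloor\frac m{8Q}\Big\rfloor,\quad
\ell=\lfloor Q\xi\rfloor,\quad
k=\ell+\Big\lceil\frac{2\ln N}{\kappa b}\Big\rceil,\quad
B=\frac{\kappa b\ell}2.
\]
The hypotheses give $Q\xi\ge1$ and $b\ge m/(16Q)\ge2\ln m/\kappa$. They also give
\[
bk\ell\le2b\ell^2+\frac{2\ell\ln N}\kappa\le\frac Q4+\frac Q4=\frac Q2 .
\]
In particular $k,\ell\le m\le e^{\kappa b/2}$. Moreover $B\ge\kappa m\xi/64$, and this tends to infinity with $m$ because $m\xi\ge m/Q$.

The machine holds an opinion $o\in\{0,1\}$, initially 0. A lap with opinion $o$ lasts $a_o$ periods. Its first $bk\ell$ signals are divided into $\ell$ rounds, each made of $k$ blocks of $b$ signals. A round is \emph{convincing} if all its blocks vote against $o$. At the end of the lap, the opinion switches if and only if some round was convincing. The machine stores the opinion, the position in the lap, the running sum of the current block, and two flags. One flag records whether the current round can still be convincing, and the other whether an earlier round was. This takes at most $8bQ\le m$ states.

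Call a lap \emph{wrong} if its opinion differs from $\theta$. A right lap is followed by a wrong one with probability at most
\[
\ell e^{-\kappa bk}\le e^{-\kappa bk/2}\le e^{-B}/N.
\]
A wrong lap is followed by a wrong one with probability at most $(ke^{-\kappa b})^\ell\le e^{-B}$.

Let the machine run indefinitely, and let $K_i$ be the number of wrong laps among the first $i$. Put $\lambda=e^B/2$. Define $Y_i=\lambda^{K_i}$ if lap $i$ is right and $Y_i=2\lambda^{K_i}$ if it is wrong. Given the opinions of the first $i$ laps, the mean of $Y_{i+1}/Y_i$ is at most $1+2\lambda e^{-B}/N=1+1/N$ in the first case, and at most $(1+2\lambda e^{-B})/2=1$ in the second. Hence $\mathbb E\lambda^{K_N}\le2e\lambda$. For large $m$ and $n\ge2$, Markov's inequality gives
\begin{equation}\label{eq:wrong}
\Pr(K_N\ge n)\le2e\lambda^{1-n}\le e^{-(n-2)B/2}.
\end{equation}

Take $n=\lfloor R/(2Q)\rfloor$, and let $t<Q$ be the position in the current lap at date $N$. The machine guesses 0 if and only if $N-t=n_0a_0+n_1a_1$ for some integers $n_0\ge0$ and $0\le n_1<n$. We claim that the guess is right whenever $K_N<n$. This is immediate if $\theta=0$. If $\theta=1$, the completed laps give $N-t=n_0'a_0+n_1'a_1$ with $0\le n_0'<n$. Were the guess 0, we would have
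\[
N-(t+n_1a_1+n_0'a_0)=(n_0-n_0')a_0=(n_1'-n_1)a_1 .
\]
This number is a multiple of $\lcm(a_0,a_1)$, so $R\le t+n_1a_1+n_0'a_0<2nQ\le R$, a contradiction. Since $n-2\ge R/(8Q)$, the lemma follows from \eqref{eq:wrong}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arith} (in Section \ref{sec:results})]
Let $R$ be the maximum of $N\bmod\lcm(a,b)$ over integers $1\le a,b\le Q$. Replacing $a$ and $b$ by multiples cannot reduce the remainder, so the maximum is attained in $[Q/2,Q]^2$. Put $\Lambda=\lceil2\ln Q\rceil$ and $X=Q/(24\Lambda^2)$. It suffices to derive a contradiction from
\begin{equation}\label{eq:smallR}
R<X^2/(4\Lambda^2).
\end{equation}
Let $S$ be the set of integers in $[1,Q]$ that divide $N-R$. We show that $S$ contains all of them. This is a contradiction, because $0<N-R<2^Q$, while $\lcm(1,\dots,Q)\ge2^Q$ for $Q\ge9$ \citep{nair82}.

\emph{Step 1: a closure rule.} Let $x,y\in S$, and let $z\in[1,Q]$, $k\ge1$ and $\alpha,\beta\ge0$ be integers. We claim that
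\begin{equation}\label{eq:closure}
kz=\alpha x+\beta y\ \text{ and }\ kR<\lcm(x,y)\quad\Longrightarrow\quad z\in S.
\end{equation}
By the maximality of $R$, some integer in $[0,R]$ can be added to $N-R$ to give a multiple of $\lcm(x,z)$. That integer is divisible by $x$, so write it as $fx$. Define $gy\in[0,R]$ in the same way for $\lcm(y,z)$. Then $fx\equiv gy\pmod z$. For $h=\beta f+\alpha g$ we get, modulo $z$,
\[
hx\equiv g(\beta y+\alpha x)\equiv0,\qquad hy\equiv f(\beta y+\alpha x)\equiv0 .
\]
So $z$ divides $h\gcd(x,y)$. But
\[
0\le h\gcd(x,y)\le R\Big(\frac\beta x+\frac\alpha y\Big)\gcd(x,y)=\frac{kRz}{\lcm(x,y)}<z.
\]
Thus $h=0$. Since $\alpha$ and $\beta$ are not both zero, $f=0$ or $g=0$, and so $z\in S$.

\emph{Step 2: a coprime pair of moderate size.} Factoring the least common multiple of a maximizing pair gives coprime $a,b\in S$ with $ab>R$. For large $Q$, the product of the primes up to $\Lambda$ exceeds $Q$, by the prime number theorem. So every integer in $[1,Q]$ fails to be divisible by some prime $p\le\Lambda$. Multiply $a$ by the largest power of such a prime $p\nmid b$ that keeps it at most $Q$, and then do the same for $b$. By \eqref{eq:closure}, this yields coprime $a,b\in S$, both larger than $Q/\Lambda>X$.

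As long as $X<a<b$, choose a prime $p\le\Lambda$ not dividing $a$, and $0\le\alpha<p$ with $p\mid b+\alpha a$. Replace $b$ by $b'=(b+\alpha a)/p$ and reorder the pair. Here $b/\Lambda\le b'<b$ and $\gcd(a,b')=1$. Also $b'\in S$ by \eqref{eq:closure}, since $pR<X^2<ab$. The process ends with coprime $w,u\in S$ such that $w\le X<u\le\Lambda w$.

As $uw>X^2/\Lambda>R$, rule \eqref{eq:closure} shows that $S$ contains every integer in $[1,Q]$ that is a nonnegative integer combination of $u$ and $w$. If $u$ is even, replace it by $u+w$. We may therefore assume in addition that $u$ is odd, with $X<u\le2\Lambda X$.

\emph{Step 3: two translations.} Put $y_i=w+iu$, and $v_j=2w+(\Lambda+j)u$ for $j=1,2$. Then $2X\le v_j\le Q/6$ and $y_1,\dots,y_{\Lambda+1}\in S$. We claim that
\begin{equation}\label{eq:translate}
x\in S,\quad x\ge X,\quad x+v_j\le Q\quad\Longrightarrow\quad x+v_j\in S.
\end{equation}
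For any integer $x\in[1,Q]$ and any set $I$ of $\Lambda$ consecutive positive integers,
\begin{equation}\label{eq:gcds}
\prod_{i\in I}\gcd(x,y_i)\le x\,(\Lambda-1)!\le(2\Lambda)^\Lambda .
\end{equation}
To see this, fix a prime $p$ that divides some $y_i$, so that $p\nmid u$. Let $y_{i^*}$ contain the highest power of $p$. For $i\ne i^*$, the power of $p$ in $y_i$ divides $i-i^*$, and $\prod_{i\ne i^*}|i-i^*|$ divides $(\Lambda-1)!$. The power of $p$ in $\gcd(x,y_{i^*})$ divides $x$. This proves \eqref{eq:gcds}.

Applying \eqref{eq:gcds} to $x$ and to $x+v_j$, we find $i\in[1,\Lambda]$ such that, with $y'=y_{\Lambda+j-i}$,
\[
\gcd(x,y_i)\,\gcd(x+v_j,y')\le4\Lambda^2 .
\]
Since $v_j=y_i+y'$, the second factor equals $\gcd(x+y_i,y')$. By \eqref{eq:smallR}, both $\lcm(x,y_i)$ and $\lcm(x+y_i,y')$ exceed $R$. Two applications of \eqref{eq:closure} prove \eqref{eq:translate}.

\emph{Step 4: all residues.} We have $\gcd(v_1,v_2)=\gcd(2w,u)=1$. Let $v$ be an odd member of $\{v_1,v_2\}$ and $v'$ the other member. Given digits $d_0,d_1,\ldots\in\{0,1\}$, set $x_0=u$ and
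\[
x_{i+1}=(x_i+d_iv'+e_iv)/2,
\]
where $e_i\in\{1,2\}$ makes the numerator even. The set $S$ is closed under taking divisors, so \eqref{eq:translate} and induction give $x_i\in S\cap[X,Q/2]$. Moreover
\[
2^nx_n\equiv u+v'\sum_{i<n}d_i2^i\pmod v .
\]
Once $2^n\ge v$, the digits can place $x_n$ in any residue class modulo $v$. Adding $v$ repeatedly shows that $S$ contains every integer in $[Q/2,Q]$. Every integer in $[1,Q]$ divides one of these.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap} (in Section \ref{sec:results})]
Let $u_t=P_0^t(j,\cdot)$ and $v_t=P_1^t(j,\cdot)$. They have the same support. For $0<\beta\le1/2$, define
\[
f_t(\beta)=\min\Big\{\sum_iv_t(i)(1-\phi_i):\ \phi\in[0,1]^V,\ \sum_iu_t(i)\phi_i\le\beta\Big\}>0 .
\]
This is nonincreasing in $\beta$, and $f_0(\beta)=1-\beta\ge1/2$.

Fix $t$, and number the support so that $v_t(i)/u_t(i)$ is nonincreasing. Put $U_k=\sum_{i\le k}u_t(i)$ and $F_k=\sum_{i\ge k}v_t(i)$. Choose $k$ with $U_{k-1}<\beta\le U_k$, and note that $f_t(\beta)\le F_k$. Let $\phi$ attain $f_{t+1}(\beta)$, and put $x=P_0\phi$ and $y=P_1\phi$. Then
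\[
\sum_iu_t(i)x_i\le\beta,\qquad f_{t+1}(\beta)=\sum_iv_t(i)(1-y_i).
\]
By \eqref{eq:compare}, $1-y_i\ge(1-x_i)/L$, so $f_{t+1}(\beta)\ge f_t(\beta)/L$. Also $y_i\le Lx_i$, so
\[
f_{t+1}(\beta)\ge\sum_{i\ge k}v_t(i)(1-Lx_i)\ge F_k-L\beta\,\frac{v_t(k)}{u_t(k)}\ge F_k\Big(1-\frac{L\beta}{u_t(k)}\Big).
\]
For $\zeta\ge0$ we have $-\ln\max\{1/L,1-\zeta\}\le\min\{\ln L,L\zeta\}$. It follows that
\[
\ln\frac{f_t(\beta)}{f_{t+1}(\beta)}\le L^2\min\Big\{1,\frac\beta{u_t(k)}\Big\}.
\]

Integrate against $d\beta/\beta$ over $[\alpha,1/2]$. The interval $(U_{k-1},U_k]$ has length $u_t(k)$, so it contributes at most $L^2\min\{u_t(k)/\alpha,1\}$. Summing over $k$ and $t<T$ gives
\[
\int_\alpha^{1/2}\ln\frac{f_0(\beta)}{f_T(\beta)}\,\frac{d\beta}\beta\le L^2W .
\]
The measure $d\beta/\beta$ gives $[\alpha,1/2]$ mass $\tau$, and the integrand is at least $-\ln(2f_T(\alpha))$. Hence $f_T(\alpha)\ge\frac12e^{-L^2W/\tau}$.

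The indicator of $\{i:u_T(i)<\alpha/m\}$ is feasible for $f_T(\alpha)$. So the complementary set has $v_T$-mass at least $f_T(\alpha)$, and one of its members is the required state. For \eqref{eq:sqrt}, use $W\le mT$ and $\tau=\sqrt{mT}$. The case $T=0$ is trivial.
\end{proof}

The proof of Lemma \ref{lem:sync} uses two auxiliary lemmas. One lets a chain wait at a state, and the other lets it travel between states. For a stochastic matrix $P$ and $M\ge2$, write
\[
G_M(i,j)=\sum_{t\ge0}(1-1/M)^tP^t(i,j),
\]
and write $G_{\theta,M}$ when $P=P_\theta$. Each row of $G_M$ sums to $M$. Restarting the chain at its first visit to $j$ shows that $G_M(i,j)\le G_M(j,j)$.

Let $p(t)=P^t(j,j)$ and $U(T)=\sum_{0\le t<T}p(t)$. Restarting at the first visit to $j$ at or after date $n$ gives, for $0<z<1$,
\begin{equation}\label{eq:renewal}
\sum_{n\le t<n+T}p(t)\le U(T),\qquad\sum_{t\ge n}z^tp(t)\le z^n\sum_{t\ge0}z^tp(t).
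\end{equation}
These two inequalities also hold for substochastic $P$.

\begin{lemma}[Waiting]\label{lem:wait}
Let $P$ be a stochastic matrix on $m$ states, let $N\ge4m$, and suppose $G_N(j,j)\ge N/m$. Then $U(T)\ge T/(2m)$ for $1\le T\le N$. The least $a\ge1$ with $p(a)\ge1/(4m)$ exists and is less than $4m$. Every multiple $x$ of $a$ in $[20ma,N]$ satisfies $p(x)\ge(4m)^{-44m}$.
\end{lemma}

\begin{proof}
With $z=1-1/N$, \eqref{eq:renewal} gives $N/m\le U(T)/(1-z^T)$. For $T\le N$ we have $1-z^T\ge T/(2N)$, which proves the first claim. In particular $U(4m)\ge2$, which forces $a<4m$. The minimality of $a$ gives $U(a)\le2$.

Let $A=\{t\ge0:p(t)\ge1/(4m)\}$, and let $D$ be the set of integers $q\ge0$ such that $[qa,(q+1)a)$ meets $A$. If $(n+1)a\le N$, then by \eqref{eq:renewal},
\[
\frac{(n+1)a}{2m}\le U((n+1)a)\le2\,|D\cap[0,n]|+\frac{(n+1)a}{4m}.
\]
Since $0,1\in D$, we obtain $|D\cap[1,n]|\ge na/(16m)$ for these $n$.

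The theorem of \citet{mann42} implies the following. If a set of nonnegative integers contains 0 and has at least $\sigma n$ members in $[1,n]$ for every $n$, then each nonnegative integer is a sum of $\lceil1/\sigma\rceil$ of its members. Apply this to $D$ together with all $n$ such that $(n+1)a>N$. We find that each $q\ge0$ with $(q+1)a\le N$ is a sum of $k=\lceil16m/a\rceil$ members of $D$. So some sum $t$ of $k$ members of $A$ lies in $[qa,(q+k)a)$.

Note that $ka\le20m$. Given $x$ as in the statement, take $q=\lfloor x/a^2\rfloor-k$. Then $q\ge0$ and $(q+1)a\le N$. The number $x-at$ is a multiple of $a$ in $[0,(k+1)a^2)$. As $a\in A$, this expresses $x$ as a sum of at most $ak+(k+1)a\le44m$ members of $A$. The inequality $p(t'+t'')\ge p(t')p(t'')$ finishes the proof.
\end{proof}

\begin{lemma}[Travel]\label{lem:travel}
Fix a machine and $N\ge64m$. Suppose $G_{\theta',N}(i,j)\ge N/m$ for one hypothesis $\theta'$. There is an integer $r$ with the following property. For each $\theta\in\{0,1\}$ and each integer $1\le a<4m$, some $t\le N/8$ with $t\equiv r\pmod a$ satisfies $P_\theta^t(i,j)\ge e^{-Cm\ln m}$.
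\end{lemma}

\begin{proof}
Cut a walk from $i$ to $j$ at its last visit to $v_0=i$, let $v_1$ be the next state, cut at the last visit to $v_1$, and so on. This decomposes the walk uniquely into a self-avoiding path $\pi=(v_0,\dots,v_r)$ and, for each $k$, a closed walk at $v_k$ within $V_k=V\setminus\{v_0,\dots,v_{k-1}\}$.

Let $h(t)\le P_\theta^t(i,j)$ be the total probability of the walks of length $t$ that give $\pi$. Let $g_k(z)$ be the generating function of closed walks at $v_k$ within $V_k$. For $J\subseteq V$, let $\Delta(J)$ be the principal minor of $I-zP_\theta$ on $J$, with $\Delta(\emptyset)=1$. By Cramer's rule, $g_k(z)=\Delta(V_{k+1})/\Delta(V_k)$. Therefore
\begin{equation}\label{eq:loop}
H_\pi(\theta,z):=\sum_th(t)z^t=\prod_{k<r}zP_\theta(v_k,v_{k+1})\prod_{k\le r}g_k(z)=\prod_{k<r}zP_\theta(v_k,v_{k+1})\cdot\frac{\Delta(V_{r+1})}{\Delta(V)}.
\end{equation}
There are at most $m^m$ paths, so we can fix one with $H_\pi(\theta',1-1/N)\ge Nm^{-m-1}$. Its length $r<m$ is the integer in the statement.

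The diagonal entries of $I-zP_\theta$ are $(1-z)+\sum_{y\ne x}zP_\theta(x,y)$. By the matrix-tree theorem, $\Delta(J)$ is thus a homogeneous polynomial of degree $|J|$, with nonnegative coefficients, in the quantities $1-z$ and $zP_\theta(x,y)$ for $x\ne y$.

From now on let $M=N/(32m)\ge2$ and $z=1-1/M$. Passing from $(\theta',1-1/N)$ to $(\theta,z)$ changes each of these quantities by a factor of at most $32Lm$ in either direction, by \eqref{eq:compare}. So \eqref{eq:loop} gives, for both $\theta$,
\begin{equation}\label{eq:Hbound}
H_\pi(\theta,z)\ge Nm^{-m-1}(32Lm)^{-2m}.
\end{equation}

By \eqref{eq:loop}, the probability distribution $h(t)z^t/H_\pi(\theta,z)$ is the law of $r+Y$, where $Y$ has generating function $\zeta\mapsto\prod_kg_k(z\zeta)/g_k(z)$. By \eqref{eq:renewal}, each factor describes a distribution with mean at most $\sum_{n\ge1}z^n\le M$. Hence $\mathbb EY\le mM$.

We also have $g_k=1/(1-f_k)$, where the first-return series $f_k$ has nonnegative coefficients. So $g_k^{1/a}$ has nonnegative coefficients. It follows that $Y$ is distributed as a sum of $a$ independent, identically distributed, nonnegative integer variables. Each is at most $2mM/a$ with probability at least $1/2$. For some residue $\rho$, each is therefore both at most $2mM/a$ and congruent to $\rho$ modulo $a$ with probability at least $1/(2a)$. Thus
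\[
\Pr\big(Y\le2mM\text{ and }a\mid Y\big)\ge(2a)^{-a}.
\]
Since $r+2mM\le N/8$, the sum of $h(t)$ over $t\le N/8$ with $t\equiv r\pmod a$ is at least $(2a)^{-a}H_\pi(\theta,z)$. This sum has at most $N$ terms, and \eqref{eq:Hbound} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sync} (in Section \ref{sec:results})]
Choose $j'$ with $G_{1,N}(s,j')\ge N/m$, and then $j$ with $G_{0,N}(j',j)\ge N/m$. Then
\[
G_{1,N}(j',j')\ge N/m,\qquad G_{0,N}(j,j)\ge N/m .
\]
Let $a_1$ and $a_0$ be the integers given by Lemma \ref{lem:wait} for $(P_1,j')$ and $(P_0,j)$. Let $r'$ and $r''$ be given by Lemma \ref{lem:travel} for $(s,j')$ and $(j',j)$, and put $r=r'+r''$.

Fix $\theta$ and $n$ as in the statement. Lemma \ref{lem:travel} provides $t',t''\le N/8$ with $t'+t''\equiv r\pmod{a_\theta}$, such that $P_\theta^{t'}(s,j')$ and $P_\theta^{t''}(j',j)$ are at least $e^{-Cm\ln m}$. The remaining time $n-t'-t''$ is a multiple of $a_\theta$ in $[N/4,N]$, and $N/4\ge20ma_\theta$. By Lemma \ref{lem:wait}, a closed walk of that length has probability at least $(4m)^{-44m}$, taken at $j'$ if $\theta=1$ and at $j$ if $\theta=0$. Multiplying the three probabilities proves the lemma.

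For later use, note that the argument needs only $N\ge80m\max\{a_0,a_1\}$.
\end{proof}

For very large $N$ we need one more fact. Suppose a chain has an appreciable chance of reaching the same state at two different dates. Over a long horizon, it can then shift its phase by the difference between those dates.

\begin{lemma}[Shifting]\label{lem:shift}
In the setting of Lemma \ref{lem:wait}, let $m$ be large, $N\ge e^{\sqrt m}$, and $\eta\ge1/(2m\sqrt N)$. Call a pair $(i,t)$ \emph{likely} if $0\le t\le16m^2$ and $P^t(j,i)\ge\eta$. Let $g$ be the greatest common divisor of $a$ and all differences $t-t'$ such that $(i,t)$ and $(i,t')$ are likely for some $i$. For every multiple $\rho$ of $g$, some $t\le N/4$ with $t\equiv\rho\pmod a$ satisfies $p(t)\ge1/(64m^2)$.
\end{lemma}

\begin{proof}
Put $M=\lfloor N/m\rfloor$, $z=1-1/M$, and
\[
F(\rho)=\sum_{t\equiv\rho\ (\mathrm{mod}\ a)}z^tp(t)=\frac1a\sum_{\omega^a=1}\omega^{-\rho}\varphi(\omega),\qquad\text{where }\varphi(\omega)=\sum_{t\ge0}(z\omega)^tp(t).
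\]
Restarting at the first visit to $j$ in a given residue class shows that $F$ is largest at 0. By Lemma \ref{lem:wait}, $\varphi(1)\ge z^MU(M)\ge M/(8m)$. Hence $F(0)\ge M/(32m^2)$.

Suppose $\omega^a=1$ and $\omega^g\ne1$, so that $a\ge2$. There are likely pairs $(i,t)$ and $(i,t')$ with $\omega^t\ne\omega^{t'}$. Let $\psi(k)$ be the mean of $(z\omega)^\sigma$, where $\sigma\ge0$ is the hitting time of $j$ from $k$ and the power is zero if $\sigma=\infty$. Then $|\psi(k)|\le1$.

The numbers $(z\omega)^t\psi(i)$ and $(z\omega)^{t'}\psi(i)$ either vanish or have arguments at least $2\pi/a$ apart. So one of them, say the first, has real part at most $\cos(\pi/a)\le1-4/a^2$. The Markov property at date $t$ gives
\[
\varphi(\omega)\sum_kP^t(j,k)\big(1-(z\omega)^t\psi(k)\big)=\sum_{0\le n<t}(z\omega)^np(n).
\]
Every term in the sum on the left has nonnegative real part, and the term $k=i$ has real part at least $4\eta/a^2$. Therefore $|\varphi(\omega)|\le ta^2/(4\eta)\le128m^5\sqrt N$.

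If $g\mid\rho$, the roots with $\omega^g=1$ contribute equally to $F(\rho)$ and $F(0)$. Thus
\[
F(\rho)\ge\frac M{32m^2}-256m^5\sqrt N .
\]
By \eqref{eq:renewal}, the dates after $N/4$ contribute at most $Me^{-m/4}$ to $F(\rho)$. For large $m$, the dates up to $N/4$ consequently contribute at least $M/(64m^2)$. Since $\sum_tz^t=M$, one of them has $p(t)\ge1/(64m^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} (in Section \ref{sec:results})]
\emph{Upper bounds on $E$.} Fix any machine. By \eqref{eq:compare}, $P_1^N\ge L^{-N}P_0^N$ entrywise, so the error is at least $L^{-N}/2$. This gives $E\le CN$. Applying \eqref{eq:error} and \eqref{eq:sqrt} with $j=s$ and $T=N$ gives $E\le C\sqrt{mN}$. In particular, $E\le Cm^{3/2}$ when $N<320m^2$.

For $N\ge320m^2$, take $j,r,a_0,a_1$ from the proof of Lemma \ref{lem:sync}. Choose $n\equiv r\pmod{a_0a_1}$ with $0\le N-n<a_0a_1\le16m^2$. Under both hypotheses, the chain is at $j$ at date $n$ with probability at least $e^{-Cm\ln m}$. Using \eqref{eq:sqrt} with $T=N-n$, and then \eqref{eq:error}, we get
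\begin{equation}\label{eq:periods}
\Pr(\text{error})\ge\exp\big(-Cm\ln m-L^2\sqrt{ma_0a_1}\big).
\end{equation}
So $E\le Cm^{3/2}$ for every $N$.

It remains to show that $E\le C(m\ln m+m^2/\ln N)$. This follows from the last bound if $m$ is bounded or $\ln N<\sqrt m$. So assume that $m$ is large and $N\ge e^{\sqrt m}$. Put
\[
\tau=\min\{m,\tfrac12\ln N\},\qquad\eta=e^{-\tau}/(2m),
\]
and let $g$ be the divisor of $a_0$ that Lemma \ref{lem:shift} gives for $(P_0,j)$. Choose $n\equiv r\pmod{ga_1}$ with $T=N-n\in[0,ga_1)$. Then $T\le16m^2$ and $n\ge3N/4$.

Lemma \ref{lem:sync} gives $P_1^n(s,j)\ge e^{-Cm\ln m}$. Lemma \ref{lem:shift} provides $t\le N/4$ with $n-t\equiv r\pmod{a_0}$ and $P_0^t(j,j)\ge1/(64m^2)$. Hence also
\[
P_0^n(s,j)\ge P_0^{n-t}(s,j)\,P_0^t(j,j)\ge e^{-Cm\ln m}.
\]

Now apply Lemma \ref{lem:overlap} at $j$, with these $T$ and $\tau$, so that $\alpha=m\eta$. The pairs that are not likely contribute at most $T$ to $W$ in total. For each state, the likely dates lie in one residue class modulo $g$, so at most $a_1$ of them precede $T$. Thus $W\le T+ma_1\le20m^2$, and \eqref{eq:error} gives
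\[
E\le Cm\ln m+\tau+\frac{20L^2m^2}\tau\le C\Big(m\ln m+\frac{m^2}{\ln N}\Big).
\]

\emph{Lower bounds on $E$.} Since $E\ge\ln2$ and $\Phi\le m^{3/2}$, we may assume that $m$ is large.

Let $n=\min\{N,m-1\}$. Consider a counter that starts at 0, moves up with probability $n/N$ whenever $Z_t=1$, and stops at $n$. It guesses 1 if it reaches $n(q_0+q_1)/2$. The stop does not affect this guess. Without the stop, the final count would be binomial with mean $nq_\theta$ and variance at most $n$. Bernstein's inequality bounds the error by $e^{-cn}$. So for every $N$,
\begin{equation}\label{eq:counter}
E(m,N)\ge c\min\{m,N\}.
\end{equation}
There are four ranges of $N$.
\begin{enumerate}
\item If $N\le m$, then \eqref{eq:counter} gives $E\ge c\Phi$.
\item If $m\le N\le(Q_m-1)^2$, use Lemma \ref{lem:laps} with $Q=\lceil\sqrt N\rceil+1$, $a_0=Q-1$ and $a_1=Q$. Then $R=N$ and $m/\ln N\ge\sqrt m$. We get $E\ge c\sqrt{mN}\ge c\Phi$ with a deterministic machine. This completes part 2.
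\item If $(Q_m-1)^2<N\le e^{\kappa Q_m/8}$, then $Q_m^2/2\le N<2^{Q_m}$. Lemmas \ref{lem:laps} and \ref{lem:arith} with $Q=Q_m$ give
\[
E\ge\frac c{(\ln m)^7}\min\Big\{m^{3/2},\frac{m^2}{\ln N}\Big\}.
\]
Since $\Phi$ exceeds this minimum by at most $m\ln m$, combining with \eqref{eq:counter} gives the claim.
\item If $N>e^{\kappa Q_m/8}$, then $\Phi\le Cm\ln m$, and \eqref{eq:counter} suffices.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit} (in Section \ref{sec:large})]
We may assume that $m$ is large. Put $k=\lceil m^{2/3}\rceil$, $d=m-k$ and $\lambda=d/e$. The machine has cycle states $0,\dots,d-1$ and side states $1',\dots,k'$, and starts at 0. From cycle state $i$ it moves to $i+1$ modulo $d$, with one exception: from 0 it moves instead to $1'$ with probability $\lambda d/(Nq_1^k)$. This is at most one for large $N$. From side state $i'$ it moves to cycle state $i+1$ if $Z_t=0$. If $Z_t=1$, it moves to $(i+1)'$ when $i<k$, and to cycle state $k$ when $i=k$. Call this last move a \emph{delay}.

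Give both $i$ and $i'$ the position $i$. Every move other than a delay raises the position by one modulo $d$. So the final position is $N-K$ modulo $d$, where $K$ is the number of delays. The machine guesses 1 if and only if $K\bmod d\ge k$.

Successive laps independently contain a delay with probability $\lambda_\theta d/N$, where $\lambda_\theta=\lambda(q_\theta/q_1)^k$. Thus $K$ has bounded mean as $N\to\infty$, and the number of laps differs from $N/d$ by at most $K+1$. It follows that $K$ converges in law to a Poisson variable with mean $\lambda_\theta$.

Under hypothesis 0, the limiting error is at most $\lambda_0^k\le\exp(-cm^{4/3})$. Under hypothesis 1, an error requires $K<k$ or $K\ge d$. By the Chernoff bound for the second event, its limiting probability is at most
\[
k\lambda^ke^{-\lambda}+e^{-\lambda}(e\lambda/d)^d=(k\lambda^k+1)e^{-\lambda}\le\exp\big(-m/e+Cm^{2/3}\ln m\big).\qedhere
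\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adjacent} (in Section \ref{sec:design})]
If $N<160m$, the bound $E\le CN$ suffices. So let $N\ge160m$, and let $P$ be either transition matrix of a linear machine.

A closed walk on a line crosses each edge equally often in both directions. Hence $p(t)=P^t(j,j)$ is unchanged if $P(i,i+1)$ and $P(i+1,i)$ are both replaced by their geometric mean, for every $i$. The resulting matrix is symmetric, so $p(t)=\int x^t\,d\nu(x)$ for a probability measure $\nu$ on the real line. This measure is supported in $[-1,1]$, because $p\le1$. Thus $p(t)\le p(2)$ for all $t\ge2$, and the integer $a$ of Lemma \ref{lem:wait} is at most 2.

The proof of Lemma \ref{lem:sync} therefore applies with $a_0,a_1\le2$, and \eqref{eq:periods} gives the result.
\end{proof}

\end{document}
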